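\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sl}{\mathbb{S}}
\newcommand{\To}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\n}[1]{\lVert#1\rVert}

\title{The temperature of symmetry restoration\\ in the four dimensional $|\varphi|^4$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the $|\varphi|^4$ model with $n\in\{1,2\}$ components and coupling $g$ on $\Z^3\times(\Z/N\Z)$, which describes a scalar quantum field at temperature $T=1/N$. We prove the prediction of Weinberg and of Dolan and Jackiw that a broken symmetry is restored at $T_c^2\approx12\mu^2/((n+2)g)$, together with their formula for the thermal mass. The relative error is $O(g\log N+g^{1/3}+N^{-2})$, so the ultraviolet cutoff may be exponentially large in $1/g$. There are two obstacles. The thermal shift of the critical point can be smaller than every power of $g$, and perturbation theory fails at the transition, where the model becomes three dimensional.
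\end{abstract}

\section{Introduction}

In 1972 Kirzhnits and Linde \cite{KL} proposed that a spontaneously broken symmetry of a relativistic field is restored at high temperature. Two years later Weinberg \cite{Wei} and Dolan and Jackiw \cite{DJ} computed the temperature at which this happens. For an $n$-component scalar field with potential $-\frac12\mu^2|\varphi|^2+\frac14g|\varphi|^4$ they found that thermal fluctuations add $(n+2)gT^2/12$ to the squared mass. The transition should therefore take place near the temperature $T_W$ given by
\begin{equation}\label{TW}
T_W^2=\frac{12\mu^2}{(n+2)g}.
\end{equation}
For $n=1$ and $\lambda=6g$ these are the familiar expressions $\lambda T^2/24$ and $24\mu^2/\lambda$. They are the starting point of the theory of phase transitions in the early universe. Corrections have been computed formally by reduction to three dimensions (see \cite{BN}, \cite{Son}).

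To our knowledge \eqref{TW} has not been proved. At positive temperature the renormalisation of the model and the role of the thermal mass are understood to all orders of formal perturbation theory (see \cite{KMR}, \cite{DHP}). On the lattice the existence of a phase transition follows from the infrared bound \cite{FSS}, and Bricmont and Fontaine \cite{BF} located the critical point on $\Z^d$ to first order in $g$. The rigorous renormalisation group describes the weakly coupled model on $\Z^4$, that is at zero temperature (see \cite{GK}, \cite{BBS}, \cite{ST}), and gives its critical point with an error $O(g^2)$ \cite{BBS}. It also describes finite tori \cite{Park}, on which there is no transition.

In this paper we prove \eqref{TW} for the lattice theory with $n\in\{1,2\}$. The quantity to be computed is the difference between the critical points at temperatures $0$ and $1/N$. It is of order $gN^{-2}$, while each critical point is of order $g$. Expanding the two separately with an error $O(g^2)$ would detect the difference only for $N\ll g^{-1/2}$, and any finite order would reach only $N$ polynomial in $1/g$. We compare the two theories path by path in their random walk representations, so that the vacuum contributions cancel exactly. This covers all $N\leq\exp(c/g)$. The comparison stops short of the transition, and we bridge the remaining distance with a localised differential inequality which forces long range order.

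\subsection{The lattice model}

For even $N\geq4$ let $\Sl_N=\Z^3\times(\Z/N\Z)$, and let $\Sl_\infty=\Z^4$. For even $L$ let $\To_L$ be the torus obtained from $\Sl_N$ by replacing every factor $\Z$ with $\Z/L\Z$. A \emph{finite volume} $V$ is either such a torus or a finite subset of $\Sl_N$. In the second case the field is set to zero outside $V$. For $g>0$ and a bounded real \emph{mass function} $a$, let $\langle\cdot\rangle^V_a$ be the probability measure on $(\mathbb{R}^n)^V$ with density proportional to
\[
\exp\Big(-\frac12\sum_{\{x,y\}:\,x\sim y}|\varphi_x-\varphi_y|^2-\sum_{x\in V}\Big(\frac g4|\varphi_x|^4+\frac{a(x)}2|\varphi_x|^2\Big)\Big).
\]
The two-point functions are
\[
G^V_a(x,y)=\frac1n\langle\varphi_x\cdot\varphi_y\rangle_a^V,\qquad G^N_a(x,y)=\lim_{V\uparrow\Sl_N}G_a^V(x,y),
\]
where the limit is increasing (see Section \ref{secRW}). The model itself corresponds to a constant $a=\nu$. Its susceptibility and its order parameter are
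\[
\chi_N(\nu)=\sum_{y\in\Sl_N}G^N_\nu(0,y),\qquad M_N(\nu)=\liminf_{L\to\infty}\frac1{|\To_L|}\sum_{y\in\To_L}G_\nu^{\To_L}(0,y).
\]
Both are nonincreasing in $\nu$. We put
\[
\nu_c(N)=\inf\{\nu:\chi_N(\nu)<\infty\},\qquad \nu_*(N)=\sup\{\nu:M_N(\nu)>0\}.
\]
Correlations decay exponentially for $\nu>\nu_c(N)$, and there is long range order for $\nu<\nu_*(N)$. In its simplest form our result says that
\begin{equation}\label{rough}
\nu_c(\infty)-\nu_c(N)\sim\nu_c(\infty)-\nu_*(N)\sim\frac{(n+2)g}{12N^2}\qquad\text{as }N\to\infty,\ g\log N\to0.
\end{equation}
The full statements are in Section \ref{secMain}.

\subsection{Units and range of parameters}

We work in units of the lattice spacing. The temperature is then $T=1/N$, so $N$ is the ratio of the ultraviolet cutoff to the temperature. The mass is renormalised once, at zero temperature, by writing
\[
\nu=\nu_c(\infty)-\mu^2 .
\]
In the symmetric phase the squared mass at temperature $T$ is $1/\chi_N(\nu)$, the inverse of the propagator at zero momentum.

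The cutoff is kept because scaling limits of the model are expected to be Gaussian, as was proved for $n=1$ in \cite{ADC}. The coupling runs appreciably when $\log N$ is of order $1/g$, the scale of the Landau pole. Thus the condition $g\log N\to0$ in \eqref{rough} describes the range in which \eqref{TW} is expected to hold with the bare coupling.

\subsection{Overview}

Section \ref{secNot} fixes the notation. In Section \ref{secIneq} we prove convolution inequalities, and in Section \ref{secRW} we state the three known facts about the model on which the proofs rest. The criterion for long range order is Lemma \ref{order} in Section \ref{secOrder}.

In Section \ref{secZero} we show that the two-point function on $\Z^4$ is pointwise close to the free one (Theorem \ref{vac}).

In Section \ref{secAux} we unfold the model from $\Sl_N$ to $\Z^4$. In Section \ref{secMain} we state our results on the thermal mass (Theorem \ref{mass}), the critical line (Theorem \ref{line}) and the critical temperature (Theorem \ref{temp}). They are proved in Sections \ref{secP1} and \ref{secP2}.

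\section{Notation}\label{secNot}

Throughout, $n\in\{1,2\}$. For $x\in\Z^4$ we write $|x|$ for the Euclidean norm and $[x]=1+|x|$. For $x\in\Sl_N$ we denote by $|x|_N$ the smallest maximum norm of a representative of $x$ in $\Z^4$. The indicator of a point $u$ is $\one_u$, the symbol $*$ stands for convolution, and $\n{\cdot}_p$ is the norm of $\ell^p$. Kernels are multiplied as matrices, and a function placed between two kernels acts as a diagonal matrix. We identify a translation invariant kernel with a function of one variable, so that $G_\nu(x,y)=G_\nu(x-y)$. Products and powers of such functions, as in $G^2$, are pointwise.

Functions on $\Sl_N$ are identified with functions on $\Z^4$ of period $Ne$, where $e=(0,0,0,1)$. We call these \emph{periodic}. For $f$ on $\Z^4$ we put
\[
\ov f(x)=\sum_{j\in\Z}f(x+jNe),\qquad f^\sharp=\ov f-f.
\]
The lattice Laplacian is $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$, and $-\Delta$ has the symbol $\hat p^2=\sum_i2(1-\cos p_i)$. For $0\leq m\leq 1$ let $S_m$ be the kernel of $(-\Delta+m^2)^{-1}$ on $\Z^4$, and let
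\[
\Theta_N(m)=S_m^\sharp(0)=\sum_{j\neq0}S_m(jNe).
\]
This is the thermal part of the variance of the free field. For $0<m\leq1$ we define
\[
\Gamma(x)=\Gamma_m(x)=[x]^{-2}(1+m[x])^{-5},\qquad \ell=1+\log\frac1m,\qquad B=\ell+\frac1{Nm}.
\]
The letters $C,c$ denote positive constants which may change from line to line. They never depend on $g$, $m$, $N$ or the mass function. We write $X\lesssim Y$ for $X\leq CY$, and $O(\cdot)$ has the same uniformity.

\section{Analytical tools}

\subsection{Inequalities}\label{secIneq}

All two-point functions will be bounded by multiples of $\Gamma$ or $\ov\Gamma$. The first lemma contains the rules for computing with these majorants.

\begin{lem}\label{conv}
For $0<m\leq1$ and $N<\infty$ we have
\begin{gather}
\n\Gamma_1\lesssim m^{-2},\qquad \sum_x|x|^2\Gamma(x)\lesssim m^{-4},\qquad \n\Gamma_2^2\lesssim\ell,\qquad \Gamma^\sharp(0)\lesssim N^{-2},\label{c1}\\
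\n{\Gamma*\ov\Gamma}_\infty\leq\sum_{x\in\Sl_N}\ov\Gamma(x)^2\lesssim B,\label{c2}\\
\Gamma*\Gamma\lesssim m^{-2}\Gamma,\qquad \Gamma^2*\Gamma\lesssim\ell\,\Gamma,\qquad(\Gamma\ov\Gamma)*\Gamma\lesssim B\,\Gamma,\qquad\Gamma^2*\Gamma^2\lesssim\ell\,\Gamma^2,\label{c3}\\
\sum_w\Gamma(x-w)\Gamma(y-w)\Gamma(w)^2\lesssim\ell\,\Gamma(x)\Gamma(y).\label{c4}
\end{gather}
\end{lem}

\begin{proof}
Comparison with integrals gives \eqref{c1}. Since $\Gamma*\ov\Gamma(x)=\sum_{w\in\Sl_N}\ov\Gamma(w)\ov\Gamma(x-w)$, the first part of \eqref{c2} is the Cauchy--Schwarz inequality. For $x=(x',x_4)$ with $|x_4|\leq N/2$,
\[
\Gamma^\sharp(x)\lesssim\sum_{j\geq1}\frac{(1+m|x'|)^{-5}}{(|x'|+jN)^2}\lesssim\frac{(1+m|x'|)^{-5}}{N(N+|x'|)}.
\]
The square of the right hand side sums over $\Sl_N$ to at most $C/(Nm)$, which proves \eqref{c2}.

If $|w|\geq|x|/3$ then $\Gamma(w)\lesssim\Gamma(x)$. Hence
\[
\Gamma(w)\Gamma(x-w)\lesssim\Gamma(x)\big(\Gamma(w)+\Gamma(x-w)\big).
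\]
Multiplying by $1$, $\Gamma(w)$ or $\ov\Gamma(w)$ and summing over $w$ gives the first three bounds in \eqref{c3}. Squaring and summing gives the fourth. By the Cauchy--Schwarz inequality the sum in \eqref{c4} is at most $(\Gamma^2*\Gamma^2)(x)^{1/2}(\Gamma^2*\Gamma^2)(y)^{1/2}$.
\end{proof}

\begin{lem}\label{free}
For $0<m\leq1$ and $N<\infty$, with $\nabla_i$ denoting a unit difference,
\begin{gather}
S_m(x)\lesssim[x]^2\Gamma(x)^2\leq\Gamma(x),\qquad|\nabla_i\nabla_jS_m(x)|\lesssim\Gamma(x)^2,\label{f1}\\
\frac c{N^2}\leq\Theta_N(0)=\frac{1+O(N^{-2})}{12N^2},\qquad0\leq\Theta_N(0)-\Theta_N(m)\lesssim\frac mN.\label{f2}
\end{gather}
\end{lem}

\begin{proof}
The derivatives of order $k$ of the symbols of $S_m$ and $\nabla_i\nabla_jS_m$ are bounded by $C_k(|p|+m)^{-d-k}$, with $d=2$ and $d=0$ respectively. Cut each symbol smoothly into pieces on which $|p|+m$ is comparable to $\varrho\in\{m,2m,4m,\ldots\}$. Integration by parts bounds the kernel of a piece by $C\varrho^{4-d}(1+\varrho[x])^{-20}$. The sum over $\varrho$ is at most $C[x]^{d-4}(1+m[x])^{-10}$, which is \eqref{f1}.

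The function $S_0$ is positive and satisfies $S_0(x)=(4\pi^2|x|^2)^{-1}+O(|x|^{-4})$ (see \cite[Theorem 4.3.1]{LL}). As $\sum_{j\neq0}j^{-2}=\pi^2/3$, the first part of \eqref{f2} follows. Finally $S_0-S_m=m^2S_0*S_m$ and $S_m(x)\lesssim m^{-1/2}[x]^{-5/2}$, so
\[
0\leq S_0(x)-S_m(x)\lesssim\min\{[x]^{-2},m^{3/2}[x]^{-1/2}\}.
\]
Summing over $x=jNe$, $j\ne0$, gives the second part.
\end{proof}

We fix a constant $A$ such that $S_m\leq A\Gamma_m$ for all $m\in(0,1]$, and $S_{1/\sqrt2}\leq A\Gamma_1$.

\subsection{Random walk representation and correlation inequalities}\label{secRW}

In this section and the next $N\leq\infty$ is fixed and we drop it from the notation. Let $X_t$ be the continuous time random walk with generator $\Delta$, and let $E_x$ be its expectation when started at $x$. We write
\[
\tau_t(w)=\int_0^t\one\{X_s=w\}\,ds,\qquad a_t=a+2g\tau_t .
\]
We use the following facts. A general reference is \cite{FFS}.

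\textbf{(F1) Griffiths--Ginibre inequality} \cite{Gin}. In a finite volume $G_a^V(x,y)$ is nonnegative, and it is nonincreasing in each $a(z)$.

Sending $a$ to $+\infty$ outside a set shows that $G^V_a$ increases with $V\subset\Sl_N$, and that $G_\nu\leq\liminf_LG_\nu^{\To_L}$.

\textbf{(F2) Brydges--Fr\"ohlich--Spencer representation} (\cite{BFSp}, in the form of \cite[Section 3]{BHH}). In a finite volume
\begin{equation}\label{rep}
G_a(x,y)=\int_0^\infty E_x\big[W_a(t)\one\{X_t=y\}\big]dt,
\end{equation}
where $W_a(t)=0$ once the walk has left the volume, and before that
\begin{equation}\label{W1}
W_a(t)=e^{-\sum_w(a(w)\tau_t(w)+g\tau_t(w)^2)}\Big\langle e^{-g\sum_w\tau_t(w)|\varphi_w|^2}\Big\rangle_a.
\end{equation}

\textbf{(F3) Infrared bound} \cite{FSS}. On $\To_L$ we have $0\leq\widehat G_\nu(p)\leq1/\hat p^2$ for $p\neq0$. Moreover $\nu_*(\infty)>-\infty$.

Differentiating \eqref{W1} in $t$ we get
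\begin{equation}\label{W2}
W_a(t)=\exp\Big(-\int_0^tk_{a_s}(X_s)\,ds\Big),\qquad k_a(x)=a(x)+ngG_a(x,x).
\end{equation}
Thus $W_a(t)/W_a(s)$ is the weight of the path after time $s$ for the mass function $a_s\geq a$. Write
\[
I_a^{xy}[F_t]=\int_0^\infty E_x\big[W_a(t)F_t\one\{X_t=y\}\big]dt.
\]
The Markov property and (F1) give
\begin{align}
I_a^{xy}[\tau_t(w)]&=I_a^{xw}[G_{a_t}(w,y)]\leq G_a(x,w)G_a(w,y),\label{cut1}\\
I_a^{xy}[\tau_t(w)\tau_t(w')]&\leq G_a(w,w')\big(G_a(x,w)G_a(w',y)+G_a(x,w')G_a(w,y)\big).\label{cut2}
\end{align}

We call a mass function on $\Sl_N$ \emph{admissible} if $a\geq\nu$ for some $\nu$ with $\chi(\nu)<\infty$. In a finite volume every mass function is admissible. Formula \eqref{rep}, with $W_a$ defined by \eqref{W2}, holds on $\Sl_N$ for admissible $a$, and hence so do \eqref{cut1} and \eqref{cut2}. Indeed, the finite volume weights converge to $W_a(t)$ and are bounded by $e^{|\nu|t}$. By \eqref{cut1} they satisfy $\int_0^\infty t\,E_x[W_a^V(t)]dt\leq\chi(\nu)^2$, so large $t$ contribute uniformly little.

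Two weights $W,W'$ of the form \eqref{W2}, with rates $k_s,k_s'$ along the same path, satisfy the Duhamel formula
\begin{equation}\label{duh}
W(t)-W'(t)=\int_0^tW(s)\,(k'_s-k_s)\,\frac{W'(t)}{W'(s)}\,ds.
\end{equation}

The next lemma is classical. Its parts are forms of the Lebowitz inequality, the mean field bound, the first skeleton inequality of \cite{BFSo} and the Simon--Lieb argument. We include the short proofs because we need nonconstant mass functions.

\begin{lem}\label{corr}\
\begin{enumerate}
\item For admissible $a\leq b$,
\begin{equation}\label{leb}
0\leq G_a-G_b\leq G_b(b-a)G_a\leq G_a(b-a)G_a.
\end{equation}
\item If $0\leq\zeta<1/\chi(\nu)$ then $G_{\nu-\zeta}\leq\sum_{j\geq0}\zeta^jG_\nu^{*(j+1)}$. In particular $1/\chi$ is nondecreasing and $1$-Lipschitz on $\mathbb R$.
\item In a finite volume
\begin{equation}\label{skel}
-\frac{\partial G_a(x,y)}{\partial a(z)}\geq G_a(x,z)G_a(z,y)-(n+2)g\sum_uG_a(x,u)G_a(u,z)^2G_a(u,y).
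\end{equation}
\item If $\chi(\nu)<\infty$ then $G_\nu$ decays exponentially and $M(\nu)=0$. Hence $\nu_*\leq\nu_c$.
\end{enumerate}
\end{lem}

\begin{proof}
By (F1) we have $k_{b_s}-k_{a_s}\leq b-a$. So \eqref{duh} with $W=W_b$, $W'=W_a$, the Markov property and $G_{a_s}\leq G_a$ give part 1. Part 2 follows by iterating $G_{\nu-\zeta}\leq G_\nu+G_\nu\zeta G_{\nu-\zeta}$ in a finite volume and letting the volume grow.

From \eqref{W1} and \eqref{leb} we obtain
\[
-\frac{\partial\log W_a(t)}{\partial a(z)}=\tau_t(z)-\frac n2\big(G_a-G_{a_t}\big)(z,z)\geq\tau_t(z)-ng\sum_u\tau_t(u)G_a(u,z)^2.
\]
Apply $I_a^{xy}$ and bound the last term by \eqref{cut1}. For the first term \eqref{cut1} and \eqref{leb} give
\[
I_a^{xy}[\tau_t(z)]=I_a^{xz}[G_{a_t}(z,y)]\geq G_a(x,z)G_a(z,y)-2g\sum_uI_a^{xz}[\tau_t(u)]\,G_a(z,u)G_a(u,y).
\]
One more use of \eqref{cut1} proves part 3.

For part 4 let $\Lambda\ni0$ be a box inside a larger finite volume $V$. Until the walk leaves $\Lambda$ we have $W^V_\nu\leq W_\nu^\Lambda$ by \eqref{W2}. Stopping it at the exit time gives
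\[
G^V_\nu(0,y)\leq G^\Lambda_\nu(0,y)+\sum_{u\in\Lambda,\ v\notin\Lambda,\ u\sim v}G_\nu^\Lambda(0,u)\,G_\nu^V(v,y).
\]
For large $\Lambda$ the coefficients $G_\nu^\Lambda(0,u)$ in the sum add up to at most $1/2$. Letting $V\uparrow\Sl_N$ and iterating gives exponential decay. Taking $V=\To_L$ and summing over $y$ gives $\sum_yG^{\To_L}_\nu(0,y)\leq2\chi(\nu)$.
\end{proof}

\subsection{A criterion for long range order}\label{secOrder}

\begin{lem}\label{local}
If $M(\nu)=0$, then for all $r\geq2$ and $z\in\Sl_N$
\[
\sum_{|y-z|_N\leq r}G_\nu(y)^2\lesssim\log r+\frac rN.
\]
\end{lem}

\begin{proof}
Split the Fourier series of $G_\nu^{\To_L}$ into the term $p=0$, the part $G_<$ with $0<|p|\leq1/r$, and the rest $G_>$. The first term tends to zero along a sequence $L\to\infty$. By (F3) and Parseval's identity,
\begin{align*}
\limsup_L\n{G_<}_\infty&\lesssim\frac1N\sum_{|p_4|\leq1/r}\frac1r\lesssim\frac1{r\min\{r,N\}},\\
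\limsup_L\n{G_>}_2^2&\lesssim\frac1N\sum_{|p_4|\le\pi}\min\Big\{r,\frac1{|p_4|}\Big\}\lesssim\log r+\frac rN.
\end{align*}
Here $p_4\in(2\pi/N)\Z$, and for $N=\infty$ the normalised sums are integrals. A ball of radius $r$ has at most $Cr^3\min\{r,N\}$ points, so $G_<$ contributes at most $C(1+r/N)$. It remains to recall that $G_\nu\leq\liminf_LG_\nu^{\To_L}$.
\end{proof}

The usual way to exploit \eqref{skel} is to sum it over $y$ and $z$, which is effective while $g\n{G_\nu}_2^2$ is small. Our bound for this quantity is lost near the critical point. We therefore lower the mass only inside a box, where Lemma \ref{local} applies as long as there is no long range order.

\begin{lem}\label{order}
Let $\chi_0=\chi(\nu_0)<\infty$, $r\geq4$, and
\[
\omega=\frac1{r^2\chi_0}\sum_y|y|_N^2G_{\nu_0}(y)+g\Big(\log r+\frac rN+\n{G_{\nu_0}}_2^2\Big).
\]
There are constants $c_0,C_0>0$ such that $\omega\leq c_0$ implies
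\[
\nu_0-\frac{1+C_0\omega}{\chi_0}\leq\nu_*\leq\nu_c\leq\nu_0-\frac1{\chi_0}.
\]
\end{lem}

\begin{proof}
The last two inequalities follow from Lemma \ref{corr}. Put $s_1=(1+C_0\omega)/\chi_0$ and take $c_0\leq1/C_0$, so that $s_1\chi_0\leq2$. Suppose that $M(\nu_0-s_1)=0$. Let $\Lambda=\{|x|_N\leq r\}$ and
\[
a^s=\nu_0-s+s_1\one_{\Lambda^c},\qquad0\leq s\leq s_1.
\]
The constants $C_1,C_2$ below do not depend on $C_0$.

\textbf{Step 1 - a square sum bound.}
Let $V\supset\Lambda$ be a finite subset of $\Sl_N$. Since $a^s\geq\nu_0-s_1\one_\Lambda\geq\nu_0-s_1$, inequality \eqref{leb} in $V$ and (F1) give
\[
G^V_{a^s}\leq G_{\nu_0}+s_1G_{\nu_0}\one_\Lambda G_{\nu_0-s_1}.
\]
The operator $G_{\nu_0}$ has norm at most $\chi_0$ on $\ell^2$. Lemma \ref{local} therefore yields
\[
(n+2)g\sup_u\n{G^V_{a^s}(\cdot,u)}_2^2\leq C_1\omega.
\]

\textbf{Step 2 - a Riccati inequality.}
Let $\psi$ be the positive multiple of $(1-2|x|_N/r)_+$ with $\n\psi_2=1$, and put $F_V(s)=(\psi,G_{a^s}^V\psi)$. Multiply \eqref{skel} by $\psi(x)\psi(y)$ and sum over $x,y,z$. By Step 1, for $c_0$ small,
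\[
F_V'(s)\geq(1-C_1\omega)\n{G^V_{a^s}\psi}_2^2\geq(1-C_1\omega)F_V(s)^2.
\]
As $F_V$ is finite on $[0,s_1]$, we must have $(1-C_1\omega)s_1F_V(0)\leq1$. Letting $V\uparrow\Sl_N$ we get
\begin{equation}\label{ric}
(1-C_1\omega)\,s_1\,(\psi,G_{a^0}\psi)\leq1.
\end{equation}

\textbf{Step 3 - the initial value.}
We have $\n{\psi-\psi(\cdot+y)}_2\lesssim|y|_N/r$, so
\[
(\psi,G_{\nu_0}\psi)=\sum_yG_{\nu_0}(y)\Big(1-\frac12\n{\psi-\psi(\cdot+y)}_2^2\Big)\geq(1-C\omega)\chi_0.
\]
Moreover $\n{\one_{\Lambda^c}G_{\nu_0}\psi}_2\leq\sum_{|y|_N\geq r/2}G_{\nu_0}(y)\leq4\omega\chi_0$. By \eqref{leb},
\[
(\psi,G_{a^0}\psi)\geq(\psi,G_{\nu_0}\psi)-s_1\n{\one_{\Lambda^c}G_{\nu_0}\psi}_2^2\geq(1-C_2\omega)\chi_0.
\]
For $C_0=2(C_1+C_2)$ and small $c_0$ this contradicts \eqref{ric}. Hence $M(\nu_0-s_1)>0$.
\end{proof}

\section{The case of zero temperature}\label{secZero}

From now on $G_a$, $W_a$, $k_a$ and $I_a^{xy}$ refer to $\Z^4$, and we abbreviate $G=G_\nu$. For the next theorem we use a form of the lace expansion of Brydges and Spencer \cite{BS}. Lace expansions for the $|\varphi|^4$ model in dimensions above four are due to Sakai \cite{Sak} and to Brydges, Helmuth and Holmes \cite{BHH}, and Step 1 below is a recursive version of the latter. In dimension four the expansion converges while $g\ell$ is small. The continuation argument in Step 4 is the customary one for this method.

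\begin{theo}\label{vac}
There is $\varepsilon>0$ such that if $\chi_\infty(\nu)=m^{-2}$, $0<m\leq1/2$ and $g\ell\leq\varepsilon$, then
\begin{equation}\label{vacest}
|G-S_m|\lesssim(g\ell)^2\,\Gamma,\qquad G\leq2A\Gamma.
\end{equation}
\end{theo}

\begin{proof}
In Steps 1--3 we allow $0<m\leq1$ and prove \eqref{vacest} under the additional assumption
\begin{equation}\label{boot}
G\leq4A\Gamma.
\end{equation}
Step 4 removes this assumption. Put $R=\one_0+ngG^2$. By Lemma \ref{conv},
\begin{equation}\label{R}
\n R_1\lesssim1,\qquad R*\Gamma\lesssim\Gamma,\qquad R*\Gamma^2\lesssim\Gamma^2.
\end{equation}
By \eqref{leb} we have $|k_{a+b}-k_a|\leq R*b$ whenever $a\geq\nu$ and $b\geq0$.

\textbf{Step 1 - the expansion.}
Let $b\geq0$ have finite support. Define $u_y(b,x)=G_{\nu+b}(x,y)-G(x,y)$ and, for a function $f$ of $(b,x)$,
\[
(\mathcal Tf)(b,x)=-\int_0^\infty E_x\Big[W_{\nu+b}(t)\,\big(k_{\nu+b+2g\tau_t}-k_{\nu+2g\tau_t}\big)(X_t)\,f(2g\tau_t,X_t)\Big]dt.
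\]
Formula \eqref{duh} with $W=W_{\nu+b}$, $W'=W_\nu$ and the Markov property give
\begin{equation}\label{rec}
u_y=\sum_v(\mathcal T\one_v)\,G(v,y)+\mathcal Tu_y,
\end{equation}
where $\one_v(b,x)=\one_v(x)$. Say that a kernel $Q$ \emph{dominates} $f$ if $|f(b,x)|\leq\sum_wb(w)Q(w,x)$ for all $b,x$. In that case, by \eqref{cut1}, $\mathcal Tf$ is dominated by
\[
Q'(w,x)=2g\sum_{w',x'}G(x-w')\,G(w'-x')\,R(x'-w)\,Q(w',x').
\]
If $Q=1$ then $Q'\lesssim g\ell$. By \eqref{leb} a constant dominates $u_y$, so $\mathcal T^ju_y\to0$ when $\varepsilon$ is small.

The function $\mathcal T\one_v$ is dominated by $Q_1(w,x)=G(x-v)R(v-w)$. Let $Q_2(w,x)=\Gamma(x-v)\Gamma(w-v)^2$. Summing first over $w'$ by \eqref{c4}, and then over $x'$ by \eqref{R}, we find
\begin{align*}
Q_1'(w,x)&\lesssim g(1+g\ell)\,\Gamma(x-v)\sum_{x'}R(x'-w)\Gamma(x'-v)^2\lesssim g\,Q_2(w,x),\\
Q_2'(w,x)&\lesssim g\ell\,\Gamma(x-v)\sum_{x'}R(x'-w)\Gamma(x'-v)^2\lesssim g\ell\,Q_2(w,x).
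\end{align*}
Iterating \eqref{rec} we conclude that
\begin{equation}\label{lace}
u_y=\sum_vP_v\,G(v,y),\qquad\text{where }P_v=\sum_{j\geq1}\mathcal T^j\one_v\ \text{ is dominated by }Q_1+CgQ_2.
\end{equation}

\textbf{Step 2 - the Dyson equation.}
Let $\sigma=\nu+ngG(0)$. The Markov property at a small time $h$ gives
\[
G(y)=\int_0^hE_0\big[W_\nu(t)\one\{X_t=y\}\big]dt+E_0\big[W_\nu(h)\big(G(X_h,y)+u_y(2g\tau_h,X_h)\big)\big].
\]
On every path $W_\nu(h)=1-\sigma h+O(h^2)$ and $u_y(2g\tau_h,X_h)=O(h)$ as $h\to0$. With probability $1-O(h)$ the walk has not jumped. Hence
\[
(-\Delta+\sigma)G(y)=\one_0(y)+\lim_{h\to0}h^{-1}u_y(2gh\one_0,0).
\]
Let $\Pi(v)$ be a pointwise limit of $-h^{-1}P_v(2gh\one_0,0)$ along a sequence $h\to0$. By \eqref{lace} and dominated convergence,
\begin{equation}\label{dyson}
(-\Delta+\sigma)G+\Pi*G=\one_0,\qquad|\Pi|\lesssim g\one_0+g^2\Gamma^3.
\end{equation}
Since $G$ is even, we may replace $\Pi$ by its even part.

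\textbf{Step 3 - comparison with the free field.}
Summing \eqref{dyson} over $\Z^4$ gives $\sigma+\sum_y\Pi(y)=m^2$. Therefore
\[
G=S_m-F*G,\qquad F(x)=\sum_{y\neq0}\Pi(y)\big(S_m(x-y)-S_m(x)\big).
\]
In the region $|y|\leq|x|/2$ we pair $y$ with $-y$ and use the second bound in \eqref{f1}. This region contributes at most
\[
Cg^2\Gamma(x)^2\sum_y|y|^2\Gamma(y)^3\lesssim g^2\ell\,\Gamma(x)^2
\]
to $|F(x)|$. By \eqref{f1} and \eqref{c3}, the region $|y|>|x|/2$ contributes at most
\[
Cg^2\big(\Gamma(x)\,(\Gamma^2*\Gamma)(x)+[x]^{-2}S_m(x)\big)\lesssim g^2\ell\,\Gamma(x)^2.
\]
So $|G-S_m|\lesssim g^2\ell\,\Gamma^2*\Gamma\lesssim(g\ell)^2\Gamma$. For small $\varepsilon$ this proves \eqref{vacest}.

\textbf{Step 4 - continuation.}
If $a\geq1/2$ then $k_a\geq1/2$ in every finite volume, so $G_a\leq S_{1/\sqrt2}\leq A\Gamma_1$. In particular $\chi_\infty(1/2)\leq2$, and hence $\nu<1/2$. Since $E_0\tau_s(X_s)\leq S_0(0)$, Jensen's inequality in \eqref{W2} gives
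\[
1/\chi_\infty(1/2)\leq\tfrac12+(n+2)gS_0(0)\leq1.
\]
Thus for $\nu'\in[\nu,1/2]$ the number $m'=\chi_\infty(\nu')^{-1/2}$ lies in $[m,1]$, and Steps 1--3 are available at $\nu'$. The bound $G_{\nu'}\leq2A\Gamma_{m'}$ holds at $\nu'=1/2$. If it holds at $\nu'$, then for $0\leq\zeta\leq\min\{cm^2,\nu'-\nu\}$ part 2 of Lemma \ref{corr} and \eqref{c3} give
\[
G_{\nu'-\zeta}\leq2A\Gamma_{m'}\sum_{j\geq0}(C\zeta m^{-2})^j\leq4A\Gamma_{m'}.
\]
As $\Gamma_{m'}$ increases when $m'$ decreases, \eqref{boot} holds at $\nu'-\zeta$, and so does \eqref{vacest}. After finitely many such steps we reach $\nu$.
\end{proof}

\section{The case of positive temperature and symmetry restoration}

We now compare the models on $\Sl_N$ and on $\Z^4$ at the same value of $\nu$. We assume that
\begin{equation}\label{H}
N<\infty,\qquad\chi_\infty(\nu)=m^{-2},\qquad0<m\leq\tfrac12,\qquad g\ell\leq\varepsilon,\qquad m^2N^2\geq Kg,
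\end{equation}
where the constants $K\geq1$ and $\varepsilon>0$ are fixed in Lemma \ref{unf}. Under \eqref{H} we have $gB\leq g\ell+\sqrt g\leq\varepsilon+\sqrt\varepsilon$, and both Theorem \ref{vac} and \eqref{R} apply.

\subsection{Auxiliary functions}\label{secAux}

The walk on $\Z^4$ projects to the walk on $\Sl_N$, and the projection has local time $\ov\tau_t$. Unfolding of this kind has been used for tori above four dimensions in \cite{Sla}, \cite{MS} and \cite{LPS}. For a periodic $a\geq\nu$ which is admissible on $\Sl_N$, let $k_a^N$ and $W_a^N(t)$ be the rate and the weight \eqref{W2} of the projected path. For $x,y\in\Z^4$ we define
\[
H_a(x,y)=\int_0^\infty E_x\big[W^N_a(t)\one\{X_t=y\}\big]dt,\qquad\theta_a(x)=G_a^N(x,x)-G_a(x,x).
\]
By \eqref{rep},
\begin{equation}\label{fold}
G^N_a(x,y)=\sum_{j\in\Z}H_a(x,y+jNe).
\end{equation}
Along a given path the rates of $W_a^N$ and $W_a$ differ by
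\begin{equation}\label{D}
D_t=\big(k^N_{a+2g\ov\tau_t}-k_{a+2g\tau_t}\big)(X_t)=2g\,\tau_t^\sharp(X_t)+ng\,\theta_{a+2g\ov\tau_t}(X_t)-\rho_t,
\end{equation}
where, by \eqref{leb},
\begin{equation}\label{rho}
0\leq\rho_t=ng\big(G_{a+2g\tau_t}-G_{a+2g\ov\tau_t}\big)(X_t,X_t)\leq2ng^2\big((G^2)^\sharp*\tau_t\big)(X_t).
\end{equation}
In particular
\begin{equation}\label{Dbound}
|D_t|\leq ng\,\big|\theta_{a+2g\ov\tau_t}(X_t)\big|+2g\,(R^\sharp*\tau_t)(X_t).
\end{equation}
The bare mass, the vacuum variance and the self-intersections of the path in $\Z^4$ have all cancelled in \eqref{D}. The first two terms will produce the summands $2$ and $n$ of the factor $n+2$.

\begin{lem}\label{unf}
There are $K\geq1$ and $\varepsilon>0$ such that \eqref{H} implies $\chi_N(\nu)<\infty$ and, for every periodic mass function $a\geq\nu$,
\begin{equation}\label{unfest}
H_a(x,y)\leq3A\,\Gamma(x-y),\qquad\theta_a(x)=\sum_{j\neq0}G_a(x,x+jNe)+O(gBN^{-2}).
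\end{equation}
In particular $G_\nu^N\leq3A\ov\Gamma$ and $|\theta_a|\lesssim N^{-2}$.
\end{lem}

\begin{proof}
The constants in this proof do not depend on $K$.

\textbf{Step 1 - improving an a priori bound.}
Let $\nu'\in[\nu,1/2]$ and suppose that
\begin{equation}\label{boot2}
\chi_N(\nu')<\infty,\qquad H_a(x,y)\leq6A\,\Gamma(x-y)\quad\text{for all periodic }a\geq\nu'.
\end{equation}
We prove \eqref{unfest} for these $a$. Let $\theta^*$ be the supremum of $\n{\theta_a}_\infty$ over them. It is finite by (F1). Formula \eqref{duh} with $W=W_a^N$ and $W'=W_a$ gives
\[
(H_a-G_a)(x,y)=-\int_0^\infty E_x\big[W_a^N(t)\,D_t\,G_{a+2g\tau_t}(X_t,y)\big]dt.
\]
The function $a+2g\ov\tau_s$ is again periodic and at least $\nu'$. So the Markov property and \eqref{boot2} give, as in \eqref{cut1},
\[
\int_0^\infty E_x\big[W_a^N(t)\,\tau_t(w)\one\{X_t=v\}\big]dt\lesssim\Gamma(x-w)\Gamma(w-v).
\]
Let $J(x)=\Gamma(x)R^\sharp(x)$. From \eqref{Dbound} we obtain
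\begin{equation}\label{HG}
|H_a-G_a|(x,y)\lesssim g\,\big(\theta^*\,\Gamma*\Gamma+\Gamma*J*\Gamma\big)(x-y),
\end{equation}
and by \eqref{R} and \eqref{c1},
\begin{equation}\label{J}
\n J_1=(\Gamma*R)^\sharp(0)\lesssim N^{-2}.
\end{equation}
Sum \eqref{HG} over $y=x+jNe$, $j\in\Z$. By \eqref{fold}, \eqref{c2} and \eqref{J},
\[
\Big|\theta_a(x)-\sum_{j\neq0}G_a(x,x+jNe)\Big|\lesssim gB\,(\theta^*+N^{-2}).
\]
The sum on the left is at most $2A\Gamma^\sharp(0)\lesssim N^{-2}$. Since $gB$ is small, it follows that $\theta^*\lesssim N^{-2}$. This proves the second part of \eqref{unfest}.

Each term of the sum defining $(\Gamma*J*\Gamma)(z)$ contains three factors $\Gamma$ whose arguments add up to $z$. One of them is therefore at most $C\Gamma(z)$. If it is the first or the last, the remaining sum is at most $\n\Gamma_1\n J_1\lesssim(mN)^{-2}$. If it is the middle one, the remaining sum is at most $(\Gamma*R^\sharp*\Gamma)(z)\lesssim\n{\Gamma*\ov\Gamma}_\infty\lesssim B$. With \eqref{c3} we arrive at
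\[
|H_a-G_a|(x,y)\leq C\Big(\frac g{m^2N^2}+gB\Big)\Gamma(x-y)\leq A\,\Gamma(x-y),
\]
provided $K$ is large and $\varepsilon$ is small. As $G_a\leq G\leq2A\Gamma$, the first part of \eqref{unfest} follows.

\textbf{Step 2 - continuation.}
Condition \eqref{boot2} holds for $\nu'=1/2$, because then $k^N_a\geq1/2$ and $H_a\leq S_{1/\sqrt2}\le A\Gamma$. Suppose that it holds at $\nu'$, and let $0\leq\zeta\leq\min\{cm^2,\nu'-\nu\}$. By Step 1 we have $\chi_N(\nu')\leq3A\n\Gamma_1\lesssim m^{-2}$, so $\chi_N(\nu'-\zeta)<\infty$ by Lemma \ref{corr}.

For periodic $a\geq\nu'-\zeta$, (F1) gives $k^N_a\geq k_{a+\zeta}^N-\zeta$. Hence $W_a^N(t)\leq e^{\zeta t}W^N_{a+\zeta}(t)$. Expand the exponential, write $t^j/j!$ as an integral over $j$ ordered times, and apply the Markov property at each of them. By Step 1 and \eqref{c3},
\[
H_a(x,y)\leq\sum_{j\geq0}\zeta^j(3A\Gamma)^{*(j+1)}(x-y)\leq6A\,\Gamma(x-y).
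\]
So \eqref{boot2} holds at $\nu'-\zeta$. After finitely many steps it holds at $\nu$, and Step 1 completes the proof.
\end{proof}

\subsection{The main results}\label{secMain}

The first result says that the one loop formula for the thermal mass is correct.

\begin{theo}\label{mass}
Assume \eqref{H}. Then
\[
\frac1{\chi_N(\nu)}=m^2+(n+2)\,g\,\Theta_N(m)+O\Big(\frac{g^2}{N^2}\Big(\log\frac1m+\frac1{Nm}\Big)\Big).
\]
\end{theo}

Next we locate the transition. Put
\[
\kappa_N=(n+2)\,g\,\Theta_N(0)=\frac{(n+2)g}{12N^2}\big(1+O(N^{-2})\big),\qquad\eta_N=g\log N+g^{1/3}.
\]

\begin{theo}\label{line}
There is $\varepsilon_1>0$ such that for all even $N\geq4$ and all $g>0$ with $g\log N\leq\varepsilon_1$,
\[
\nu_c(\infty)-\nu_c(N)=\kappa_N\big(1+O(\eta_N)\big),\qquad\nu_c(\infty)-\nu_*(N)=\kappa_N\big(1+O(\eta_N)\big).
\]
Moreover, if $\nu=\nu_c(\infty)-\mu^2\geq\nu_c(N)$ with $\mu\ge0$, then
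\begin{equation}\label{eos}
\frac1{\chi_N(\nu)}=\kappa_N-\mu^2+O(\eta_N\kappa_N).
\end{equation}
\end{theo}

Finally we fix the theory and vary the temperature. The next theorem is the precise form of \eqref{TW}. It places no upper bound on $N$.

\begin{theo}\label{temp}
There are $\varepsilon_2,C>0$ with the following property. Let $g,\mu>0$ and $\nu=\nu_c(\infty)-\mu^2$. Let $T_W$ be given by \eqref{TW}, and assume that $T_W\leq1/2$ and
\[
\eta=g\log\frac1{T_W}+g^{1/3}+T_W^2\leq\varepsilon_2.
\]
Then for every even $N\geq4$ and $T=1/N$:
\begin{enumerate}
\item If $T\geq(1+C\eta)T_W$, then $\chi_N(\nu)<\infty$, the two-point function decays exponentially and $M_N(\nu)=0$.
\item If $T\leq(1-C\eta)T_W$, then $M_N(\nu)>0$.
\end{enumerate}
\end{theo}

\begin{rem}
The restriction to $n\in\{1,2\}$ comes only from {\rm(F1)}. Logarithmic corrections of relative size $g\log(1/T_W)$ appear in the formal computation of the next order \cite{Son}. The term $g^{1/3}$ comes from the localisation in Lemma \ref{order}, and we do not expect it to be optimal. We do not treat the limit $N\to\infty$ at fixed $g$ in Theorem \ref{line}, in which $g$ would have to be replaced by a running coupling.
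\end{rem}

\subsection{Proof of Theorem \ref{mass}}\label{secP1}

We write $\chi_\infty,\chi_N$ for the susceptibilities at $\nu$, and we take $a=\nu$ in \eqref{D}.

\textbf{Step 1 - an exact formula.}
Define a probability measure on paths of finite duration by
\[
\EE[F_t]=\frac1{\chi_\infty}\int_0^\infty E_0\big[W_\nu(t)F_t\big]dt.
\]
Let $\tilde\tau(w)=\tau_t(X_t-w)$ be the local time seen from the endpoint. By \eqref{cut1}, \eqref{cut2} and Theorem \ref{vac},
\begin{equation}\label{mom}
\EE\,\tilde\tau(w)\lesssim\Gamma(w),\qquad\EE\big[\tilde\tau(w)\tilde\tau(w')\big]\lesssim\Gamma(w-w')\big(\Gamma(w)+\Gamma(w')\big).
\end{equation}
Define $q_t$ by
\[
\sum_{y\in\Sl_N}G^N_{\nu+2g\ov\tau_t}(X_t,y)=(1-q_t)\,\chi_N.
\]
Lemma \ref{unf}, together with \eqref{Dbound} and with \eqref{leb} on $\Sl_N$, gives
\begin{equation}\label{Dq}
|D_t|\lesssim gN^{-2}+g\sum_w\tilde\tau(w)R^\sharp(w),\qquad0\leq q_t\lesssim g\sum_w\tilde\tau(w)\ov\Gamma(w).
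\end{equation}
In particular $\EE|D_t|<\infty$ by \eqref{J}, and $q_t\le1$ by definition. We now use \eqref{duh} in the opposite order, with $W=W_\nu$ and $W'=W_\nu^N$. It yields $\chi_\infty-\chi_N=\chi_\infty\chi_N\,\EE[D_t(1-q_t)]$, that is
\begin{equation}\label{exact}
\frac1{\chi_N}=m^2+\EE D_t-\EE[D_tq_t].
\end{equation}

\textbf{Step 2 - the error terms.}
By \eqref{mom} and \eqref{Dq},
\[
\EE\big[|D_t|q_t\big]\lesssim\frac{g^2}{N^2}\sum_w\Gamma(w)\ov\Gamma(w)+g^2\sum_{w'}R^\sharp(w')\sum_w\ov\Gamma(w)\Gamma(w-w')\big(\Gamma(w)+\Gamma(w')\big).
\]
By \eqref{c2} and \eqref{c3} the first sum is $O(B)$, and the last sum over $w$ is $O(B\,\Gamma(w'))$. So \eqref{J} gives
\begin{equation}\label{e1}
\EE\big[|D_t|q_t\big]\lesssim g^2BN^{-2}.
\end{equation}
Similarly, by \eqref{rho}, \eqref{mom} and \eqref{c3},
\begin{equation}\label{e2}
\EE\rho_t\lesssim g^2\,(\Gamma*\Gamma^2)^\sharp(0)\lesssim g^2\ell N^{-2}.
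\end{equation}

\textbf{Step 3 - the main terms.}
For $b\geq0$ put
\[
Y(b)=\sum_{j\neq0}G_{\nu+b}(X_t,X_t+jNe).
\]
Sum the equality in \eqref{cut1}, with $x=0$ and $y=w+jNe$, over $w\in\Z^4$ and $j\neq0$. This gives the first of the following formulas, and Lemma \ref{unf} gives the second:
\[
\EE\,\tau_t^\sharp(X_t)=\EE\,Y(2g\tau_t),\qquad\EE\,\theta_{\nu+2g\ov\tau_t}(X_t)=\EE\,Y(2g\ov\tau_t)+O(gBN^{-2}).
\]
By (F1) we have $Y(2g\ov\tau_t)\leq Y(2g\tau_t)\leq Y(0)=G^\sharp(0)$. By \eqref{leb}, \eqref{mom} and \eqref{c3},
\[
G^\sharp(0)-\EE\,Y(2g\ov\tau_t)\lesssim g\sum_{j\neq0}\sum_w\ov\Gamma(w)\Gamma(w)\Gamma(w+jNe)\lesssim gB\,\Gamma^\sharp(0)\lesssim gBN^{-2}.
\]
Theorem \ref{vac} gives $G^\sharp(0)=\Theta_N(m)+O((g\ell)^2N^{-2})$. Inserting these estimates and \eqref{e2} into \eqref{D} we get
\[
\EE D_t=(n+2)\,g\,\Theta_N(m)+O(g^2BN^{-2}).
\]
Together with \eqref{exact} and \eqref{e1} this proves the theorem. \qed

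\subsection{Proof of Theorems \ref{line} and \ref{temp}}\label{secP2}

Let $d_N$ denote either of the numbers $\nu_c(\infty)-\nu_c(N)$ and $\nu_c(\infty)-\nu_*(N)$.

\textbf{Step 1 - both critical points measured from a common point.}
Let $m$ satisfy
\[
KgN^{-2}\leq m^2\leq\tfrac14,\qquad\omega_m:=g\ell+g^{1/3}\leq c,
\]
with $c$ small. The function $1/\chi_\infty$ is continuous, it is at least $1/2$ at the point $1/2$, and it vanishes below $\nu_*(\infty)>-\infty$. So there is $\nu_0$ with $\chi_\infty(\nu_0)=m^{-2}$, and \eqref{H} holds at $\nu_0$. By Theorem \ref{mass},
\begin{equation}\label{ref}
\frac1{\chi_N(\nu_0)}=m^2+(n+2)g\,\Theta_N(m)+O(\omega_mm^2)\lesssim m^2.
\end{equation}
We apply Lemma \ref{order} at $\nu_0$ with $r=m^{-1}g^{-1/6}$, both on $\Z^4$ and on $\Sl_N$. We have $G_{\nu_0}\leq2A\Gamma$ and $G^N_{\nu_0}\leq3A\ov\Gamma$. Hence by \eqref{c1}, \eqref{c2} and \eqref{ref}, in both cases
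\[
\omega\lesssim\frac1{(mr)^2}+g\log r+\frac{gr}N+gB\lesssim\omega_m.
\]
Here we used $(mr)^{-2}=g^{1/3}$ and $gr/N=g^{5/6}/(mN)\leq g^{1/3}$. The lemma gives
\begin{equation}\label{two}
\nu_0-\nu_c(\infty)=m^2+O(\omega_mm^2),\qquad\nu_0-\nu_c(N)=\frac1{\chi_N(\nu_0)}+O(\omega_mm^2),
\end{equation}
and the second formula also holds with $\nu_*(N)$ in place of $\nu_c(N)$. Subtracting and using \eqref{ref} we obtain
\begin{equation}\label{shift}
d_N=(n+2)\,g\,\Theta_N(m)+O(\omega_mm^2).
\end{equation}

\textbf{Step 2 - proof of Theorem \ref{line}.}
Take $m^2=KgN^{-2}$. Then $\omega_m\lesssim\eta_N$, so Step 1 applies for small $\varepsilon_1$. By \eqref{f2} we have $m^2\lesssim\kappa_N$ and $\Theta_N(m)=\Theta_N(0)(1+O(\sqrt g))$. Thus \eqref{shift} becomes $d_N=\kappa_N(1+O(\eta_N))$.

The function $\nu\mapsto\nu-\nu_c(N)-1/\chi_N(\nu)$ is nondecreasing, because $1/\chi_N$ is $1$-Lipschitz. It vanishes at $\nu_c(N)$, and by \eqref{two} it is $O(\eta_N\kappa_N)$ at $\nu_0>\nu_c(\infty)$. So it is $O(\eta_N\kappa_N)$ on $[\nu_c(N),\nu_c(\infty)]$, which proves \eqref{eos}.

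\textbf{Step 3 - proof of Theorem \ref{temp}.}
By Lemma \ref{corr} and the monotonicity of $\chi_N$ and $M_N$, it is enough to show that $d_N>\mu^2$ in the first case and $d_N<\mu^2$ in the second. We fix a large constant $Q$ and then take $\varepsilon_2$ small.

If $T<T_W/Q$, we use \eqref{shift} with $m^2=KgT_W^2$, for which $\omega_m\lesssim\eta$. It gives $d_N\lesssim gT^2+\eta gT_W^2$. Hence $d_N/\mu^2\leq C(Q^{-2}+\eta)<1$.

If $T\geq T_W/Q$, then $\eta_N\leq C_Q\eta$ and Theorem \ref{line} gives
\[
\frac{d_N}{\mu^2}=12N^2\Theta_N(0)\,\frac{T^2}{T_W^2}\,\big(1+O(\eta)\big).
\]
For $T\geq QT_W$ this exceeds $1$ by the lower bound in \eqref{f2}. For $T_W/Q\leq T\leq QT_W$ we have $N^{-2}\leq Q^2\eta$, so \eqref{f2} gives
\[
\frac{d_N}{\mu^2}=\frac{T^2}{T_W^2}\,\big(1+O(\eta)\big).
\]
Both assertions follow. \qed

\end{document}
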